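\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\St}{\mathcal S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathscr D}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The space of separation coordinates]{The space of separation coordinates of an arbitrary Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Separation of variables, St\"ackel systems, multiseparable metrics, Koenigs surfaces, Deligne-Mumford moduli spaces}

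\begin{abstract}
We classify, in every dimension, the real analytic Riemannian metrics whose Helmholtz equation separates in more than one orthogonal coordinate system, and determine the variety of all such systems. It is a product of factors coming from spaces of constant curvature and from Koenigs surfaces. On a closed simply connected manifold it is, if non-empty and modulo rotations, a finite quotient of a product of real Deligne-Mumford moduli spaces $\bar M_{0,k}(\R)$. For the Hamilton-Jacobi equation we prove that a three-dimensional metric whose separable webs have no common foliation is conformally flat, and that this fails in all higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Whether the variables separate in a \emph{given} orthogonal coordinate system is decided by classical criteria. For the Hamilton-Jacobi equation they are due to St\"ackel \cite{St} and Levi-Civita \cite{LC}. For the Helmholtz equation $\Delta\psi=E\psi$, Robertson \cite{Rob} and Eisenhart \cite{Eis} found exactly one further condition: the Ricci tensor must be diagonal.

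Finding \emph{all} separation coordinates of a metric is a different problem, which is well understood in two situations. The first is dimension two. Koenigs \cite{Koe} determined in 1896 the surfaces with more than one such coordinate system (see also \cite{Kr,Val}), and Kiyohara \cite{Ki} proved that on the two-sphere only the round metric has this property. The second is constant curvature, treated by Kalnins and Miller \cite{KM86,Kal} and, in any signature, by Bolsinov, Konyaev and Matveev \cite{BKM}. Building on \cite{AFV}, Sch\"obel and Veselov \cite{SV} discovered that the separation coordinates on $S^n$ are parametrised by the moduli space $\bar M_{0,n+2}(\R)$ of real stable rational curves, and asked what happens on other spaces.

For general metrics in dimension $n\ge3$ there are normal forms adapted to one coordinate system \cite{Eis,RM}. There are also many multiseparable examples from the theory of superintegrable systems, where conformal flatness or the existence of many integrals and potentials is assumed from the start \cite{MPW,KSV}. To our knowledge, Koenigs' problem itself has remained open. We solve it for the Helmholtz equation and find that Koenigs surfaces and space forms account for everything.

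\begin{mthm}
Let $M$ be a simply connected real analytic Riemannian manifold, and suppose that the variety $\Q(M)$ of orthogonal separation coordinates of its Helmholtz equation is not empty.
\begin{enumerate}
\item Near a generic point $M$ splits canonically into orthogonal umbilic blocks, each of which is an interval, a Koenigs surface or a space of constant curvature. The variety $\Q(M)$ is homeomorphic to a product with one factor for each block. The factor is, respectively, a point, $\R P^1$ or $\R P^2$, or the variety of those separation coordinates on the space form which are compatible with a set of mutually orthogonal linear functions.
\item If $M$ is closed, the blocks other than intervals are pieces of round spheres $S^{k_1},\dots,S^{k_p}$. Their rotations extend to an isometric action of $G=\prod_\alpha\operatorname{Spin}(k_\alpha+1)$ on $M$, and
\[
\Q(M)/G\;\cong\;\prod_{\alpha=1}^p\bar M_{0,k_\alpha+2}(\R)/S_{k_\alpha+1}.
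\]
\end{enumerate}
\end{mthm}

So the moduli spaces found in \cite{SV} are the only ones that occur on closed simply connected manifolds. The precise statements are Theorems~\ref{thm:local} and~\ref{thm:closed}, and the list of multiseparable metrics is Corollary~\ref{cor:Koenigs}. On Einstein manifolds these results apply to the Hamilton-Jacobi equation as well.

For the Hamilton-Jacobi equation of a general metric the blocks and the product formula still exist. We prove that three-dimensional blocks are conformally flat (Theorem~\ref{thm:HJ}). We also show that larger blocks need not be, and we do not classify those.

Our method is to compare all coordinate systems at once. Their Killing tensors generate a matrix algebra at each point, and the blocks are its irreducible summands. A tensor which is diagonal in every system is then scalar on each block. We apply this to second fundamental forms, to Hessians and, through the spectrum of a graph, to the curvature. The type of splitting that results is familiar from block separation \cite{CR}, and the warped products in Theorem~\ref{thm:local} appear in \cite{Sol,RM}. Theorem~\ref{thm:HJ} needs another idea. As Koenigs did for surfaces, we continue the Killing tensors to complex singularities of the metric.

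\section{Separation coordinates, Killing tensors and curvature}

All manifolds and metrics are connected, Riemannian and real analytic. Killing tensors have valence two and are also regarded as symmetric endomorphisms.

\subsection{Separation coordinates}

A \emph{web} is an orthogonal coordinate system up to permutation and reparametrisation of the individual coordinates. We write
\[
g=\sum_i\frac{(dx^i)^2}{\varphi^i},\qquad a_{ij}=\partial_i\log\varphi^j,\qquad
\LL_{ij}V=\partial_i\partial_jV-a_{ij}\partial_jV-a_{ji}\partial_iV ,
\]
and call a function $V$ \emph{separable} if $\LL_{ij}V=0$ for all $i\ne j$. The Hamilton-Jacobi equation separates if and only if every $\varphi^k$ is separable \cite{LC}, that is,
\begin{subequations}\label{eq:LC}
\begin{align}
\partial_ja_{ij}&=a_{ij}a_{ji},\label{eq:LC2}\\
\partial_ja_{ik}&=a_{ij}a_{jk}+a_{ji}a_{ik}-a_{ik}a_{jk}\label{eq:LC3}
\end{align}
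\end{subequations}
for distinct $i,j,k$. We then call the web \emph{separable}. Its separable functions are the sums $\sum_i\varphi^iv_i(x^i)$.

\subsection{St\"ackel systems}

\begin{definition}
A \emph{St\"ackel system} on $M^n$ is an $n$-dimensional space of Killing tensors which commute as endomorphisms and under the Poisson bracket. We denote the set of St\"ackel systems by $\St(M)$, and the subset of those commuting with the Ricci tensor by $\Q(M)$.
\end{definition}

Both sets are real projective varieties in the Grassmannian of $n$-planes of Killing tensors. We use the following classical facts \cite{Eis,KM80,Ben}.

Near each point of an open dense set, a St\"ackel system $\Sigma$ consists of all the Killing tensors which are diagonal in a unique separable web. At these \emph{regular} points its values span the diagonal tensors. Every separable web arises locally in this way. The eigenvalues $\rho_i$ of $K\in\Sigma$ satisfy
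\begin{equation}\label{eq:Eis}
\partial_k\rho_i=a_{ki}(\rho_k-\rho_i),
\end{equation}
and $V$ is separable if and only if $d(K\,dV)=0$ for all $K\in\Sigma$. The Helmholtz equation separates in the web if and only if $\Sigma\in\Q(M)$.

Killing vectors, Killing tensors and, for $n\ge3$, conformal Killing tensors are the parallel sections of linear connections \cite{BCEG}. Hence they can be continued analytically along any path. If $M$ is simply connected, $\St(M)$ and $\Q(M)$ therefore describe all local separation coordinates.

\subsection{Diagonal curvature}

A curvature tensor is \emph{diagonal} in an orthonormal frame $e_i$ if the $e_i\wedge e_j$ are its eigenvectors. In any web the components with four distinct indices vanish. In a separable web one has \cite{Eis}
\begin{equation}\label{eq:R}
R(\partial_i,e_k,e_k,\partial_j)=\tfrac34\,\partial_i\partial_j\log\varphi^k\qquad(i,j,k\text{ distinct}).
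\end{equation}
The normal forms in \cite{Eis,RM} assume that these components vanish too. We need to know that this holds for all of $\Q(M)$.

\begin{lem}\label{lem:diag}
If the Ricci tensor is diagonal in a separable web, then so is the curvature tensor. Thus for distinct $i,j,k$
\begin{equation}\label{eq:diag}
\partial_ja_{ik}=0,\qquad a_{ij}a_{jk}+a_{ji}a_{ik}=a_{ik}a_{jk}.
\end{equation}
\end{lem}

\begin{proof}
Freeze all variables except $x^i,x^j$. By \eqref{eq:LC2} we may reparametrise so that $\varphi^i=\varphi^j=1/(A_0+B_0)$. Here and below the $A$'s depend only on $x^i$ and the $B$'s only on $x^j$. Then $\LL_{ij}\varphi^k=0$ gives $\varphi^k=(A_k+B_k)/(A_0+B_0)$.

Let $X$ and $Y$ be smooth complex projective varieties whose function fields are generated by the $A$'s and by the $B$'s. By \eqref{eq:R} the hypothesis says that
\[
\prod_{k\ne i,j}(A_k+B_k)=(A_0+B_0)^{n-2}\,uv,\qquad u\in\C(X),\ v\in\C(Y).
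\]
This is an identity on $X\times Y$, because functions of independent variables are linearly disjoint. Let $Z$ be a prime divisor dominating both factors. Along $Z$ the functions $u,v$ have order $0$. Each $A_k+B_k$ has order $0$ or $1$: if it vanishes on $Z$, then $A_k$ is not constant and $dA_k\neq0$ at a general point of $Z$. The identity forces all these orders to be equal. So the divisor of $\varphi^k$ is a sum of pull-backs from $X$ and $Y$. Dividing $\varphi^k$ by its restrictions to general slices $X\times\{y\}$ and $\{x\}\times Y$ leaves a constant. Hence $\partial_i\partial_j\log\varphi^k=0$.
\end{proof}

\subsection{Two basic cases: surfaces and spheres}

On a surface with metric $\Omega\,|dz|^2$, the trace-free part of a Killing tensor is $\operatorname{Re}(A\,\partial_z^2)$ with $A$ holomorphic and
\begin{equation}\label{eq:Darboux}
\operatorname{Im}\bigl(2A\,\Omega_{zz}+3A'\Omega_z+A''\Omega\bigr)=0 .
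\end{equation}
The St\"ackel systems are the lines in the space of Killing tensors modulo $g$. A \emph{Koenigs surface} is a surface of non-constant curvature with more than one St\"ackel system. Its Killing tensors form a space of dimension $3$ or $4$ \cite{Koe,Kr}, so $\St=\Q$ is $\R P^1$ or $\R P^2$. By Kiyohara's theorem \cite{Ki}, no Koenigs surface is diffeomorphic to $S^2$.

On the unit sphere $S^k\subset\R^{k+1}$, call a St\"ackel system \emph{diagonal} in an orthonormal basis if it lies in the span of the tensors $K_{ij}=(x_ip_j-x_jp_i)^2$.

\begin{thm}[\cite{BKW,SV}]\label{thm:SV}
Every St\"ackel system on $S^k$ is diagonal in some orthonormal basis. Those diagonal in a fixed basis form a variety isomorphic to $\bar M_{0,k+2}(\R)$, and $\St(S^k)/\mathrm O(k+1)\cong\bar M_{0,k+2}(\R)/S_{k+1}$.
\end{thm}

We will need a relative version.

\begin{definition}
Let $(N,h)$ have constant curvature $\kappa$. Positive, non-constant and pairwise non-proportional functions $\ell_1,\dots,\ell_r$ on $N$, where $r\ge0$, are \emph{orthogonal linear functions} if
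\begin{equation}\label{eq:linear}
\nabla^2\ell_s=-\kappa\ell_sh,\qquad h(\nabla\ell_s,\nabla\ell_t)=-\kappa\ell_s\ell_t\quad(s\ne t).
\end{equation}
We write $\St(N;\ell)$ for the variety of St\"ackel systems for which all $\ell_s^{-2}$ are separable.
\end{definition}

On a sphere or a hyperboloid, the $\ell_s$ are restrictions of mutually orthogonal linear forms. In flat space they are affine functions with orthogonal gradients.

\begin{prop}\label{prop:sphere}
If $N\subset S^k$ is open and $\ell_s=x_s$ for $s\le r$, then $\St(N;\ell)$ consists of the systems which are diagonal in an orthonormal basis containing the first $r$ standard vectors. Thus it is $\mathrm O(k+1-r)\cdot\bar M_{0,k+2}(\R)$, and equals $\bar M_{0,k+2}(\R)$ for $r\ge k$.
\end{prop}

\begin{proof}
Such systems belong to $\St(N;\ell)$, because $K_{ij}\,d(x_i^{-2})=d(x_j^2/x_i^2)$ and $K_{ij}\,dx_s=0$ for $s\neq i,j$. Conversely, let $\Sigma\in\St(N;\ell)$. Adding angles $t_s$ to its web gives a separable web for $h+\sum_sx_s^2\,dt_s^2$, which is the metric of $S^{k+r}$. The new St\"ackel system is diagonal in some basis. It contains $p_{t_s}^2$, whose algebraic curvature tensor has rank one, so $p_{t_s}^2$ is one of the $K_{ij}$. Hence each $\partial_{t_s}$ rotates a coordinate plane of that basis. Now restrict to a great sphere $t=\mathrm{const}$ containing one basis vector of each of these planes.
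\end{proof}

\section{The block decomposition}

\subsection{Blocks}

Let $\F\subset\St(M)$ be non-empty, and take the coordinates of one of its webs. Join the indices $i,j$ if the $(i,j)$-component of some Killing tensor occurring in $\F$ is not identically zero. The connected components $\alpha$ of this graph define orthogonal distributions $E_\alpha$, and a decomposition $U=\prod_\alpha M_\alpha$ of a small coordinate box around a generic point. We call the $M_\alpha$ the \emph{blocks} of $\F$.

At a generic point, an endomorphism commutes with all Killing tensors of $\F$ exactly when it is scalar on each $E_\alpha$. So the blocks do not depend on the web we started with. The projectors onto the $E_\alpha$ are diagonal in every web of $\F$, so every such web is a product of webs on the blocks. Moreover:
\begin{equation}\label{eq:Schur}
\parbox{.82\textwidth}{\it A symmetric tensor field on a block which is diagonal in all webs of $\F$ is a multiple of the metric.}
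\end{equation}
In particular, on a block of dimension at least two such a tensor vanishes if its rank is at most one.

The second fundamental form of a coordinate submanifold is diagonal. By \eqref{eq:Schur} the leaves of $E_\alpha$ are therefore umbilic: for $k\notin\alpha$ the function $a_{ki}$ is the same for all $i\in\alpha$. Hence
\begin{equation}\label{eq:twisted}
g=\sum_\alpha\psi_\alpha^{-1}h_\alpha ,
\end{equation}
where $h_\alpha$ is the metric of one fixed leaf and the $\psi_\alpha$ are functions on $U$. If $K$ occurs in $\F$, then \eqref{eq:Eis} shows that the endomorphism
\begin{equation}\label{eq:T}
T_\alpha(K)=\psi_\alpha\cdot\bigl(\text{trace-free part of }K|_{E_\alpha}\bigr)
\end{equation}
depends only on the point of $M_\alpha$.

\subsection{The product formula}

Let $\St_\alpha$ be the variety of St\"ackel systems on $(M_\alpha,h_\alpha)$ for which $1/\psi_\alpha$ and all $\psi_\beta/\psi_\alpha$ are separable, for all values of the remaining variables.

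\begin{prop}\label{prop:product}
Let $M$ be simply connected and let $\F$ be $\St(M)$ or $\Q(M)$, assumed non-empty. Then restriction to the blocks of $\F$ is a homeomorphism $\F\to\prod_\alpha\St_\alpha$.
\end{prop}

\begin{proof}
Take any product of webs on the blocks, so that $\varphi^k=\psi_\gamma\chi^k$ for $k\in\gamma$, with $\chi^k$ a function on $M_\gamma$. If $i\in\alpha$ and $j\in\beta\ne\alpha$, then
\[
\LL_{ij}\varphi^k=\chi^k\bigl(\partial_i\partial_j\psi_\gamma-\partial_i\log\psi_\beta\,\partial_j\psi_\gamma-\partial_j\log\psi_\alpha\,\partial_i\psi_\gamma\bigr).
\]
The bracket is a tensor on $M_\alpha\times M_\beta$. It vanishes for one product web, hence for all. If $i,j\in\alpha$ and $\LL'$ is the operator belonging to $h_\alpha$, then
\[
\LL_{ij}V=\psi_\alpha\bigl(\LL'_{ij}(V/\psi_\alpha)-V\LL'_{ij}(1/\psi_\alpha)\bigr).
\]
Put $V=\varphi^k$, first with $k\in\alpha$ on the fixed leaf, where $\psi_\alpha=1$, then with $k\in\alpha$ on the other leaves, and then with $k\notin\alpha$. This shows that the product is separable if and only if each factor lies in $\St_\alpha$. If $\F=\Q(M)$, the Ricci tensor is scalar on each $E_\alpha$ and hence diagonal in every product web. So in both cases the map is bijective.

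The linear map $T_\alpha$ sends each $\Sigma\in\F$ onto the space of trace-free parts of its restriction, which has dimension $\dim M_\alpha-1$. Since this rank is constant, the bijection is continuous. Both spaces are compact.
\end{proof}

\subsection{Curvature tensors diagonal in several frames}

\begin{lem}\label{lem:graph}
Consider a family of orthonormal frames of a Euclidean space $E$ such that only the scalar endomorphisms are diagonal in all of them. Then a curvature tensor which is diagonal in all of them has constant sectional curvature.
\end{lem}

\begin{proof}
Let $P\ne0$ be a spectral projector of the curvature operator on $\Lambda^2E$. In each of the frames
\[
P_{abcd}=A_{ab}(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}),
\]
where $A$ is the adjacency matrix of a graph on $m=\dim E$ vertices. Let $P$ act on symmetric matrices by $X_{ac}\mapsto\sum_{b,d}P_{abcd}X_{bd}$. On diagonal matrices it acts as $A$, and it multiplies an off-diagonal entry $X_{ac}$ by $-A_{ac}$. So an eigenvector with eigenvalue other than $0$ and $-1$ is diagonal in every frame, and is therefore scalar.

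Since $A\ne0$ has trace zero, it has a positive eigenvalue $q$. By the above, $q$ is simple with constant eigenvector, so the graph is $q$-regular, and all other eigenvalues are $0$ or $-1$. From $\tr A=0$ the eigenvalue $-1$ has multiplicity $q$. Then $mq=\tr A^2=q^2+q$. Hence $q=m-1$, the graph is complete and $P$ is the identity.
\end{proof}

\section{The classification}

\subsection{Local structure}

\begin{thm}\label{thm:local}
Let $(N,h)=(M_\alpha,h_\alpha)$ be a block of $\Q(M)$ of dimension at least two. Near a generic point $M=B\times N\times F_1\times\dots\times F_r$ and
\begin{equation}\label{eq:warped}
g=g_B+f^2g_F,\qquad g_F=h+\ell_1^2g_1+\dots+\ell_r^2g_r ,
\end{equation}
where $f$ is a function on $B$, which may be a point, and one of the following holds:
\begin{enumerate}
\item $r=0$, $N$ is a Koenigs surface and $\St_\alpha=\St(N)$;
\item $N$ has constant curvature, $\ell_1,\dots,\ell_r$ are orthogonal linear functions on $N$ and $\St_\alpha=\St(N;\ell)$.
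\end{enumerate}
\end{thm}

\begin{proof}
\emph{The warped product.} We work in one web of $\Q(M)$, with $i\in\alpha$. For $k\notin\alpha$ put $b_k=a_{ki}=\partial_k\log\psi_\alpha$. Choosing $j\in\alpha\smallsetminus\{i\}$, we get $\partial_ib_k=\partial_ia_{kj}=0$ from \eqref{eq:diag}. Then \eqref{eq:LC2} gives $a_{ik}b_k=0$.

Let $D$ be the set of $k\notin\alpha$ with $a_{ik}\not\equiv0$ for some $i\in\alpha$, and let $B$ be the set of the other indices outside $\alpha$. Then $b_k=0$ for $k\in D$, so $\psi_\alpha=f^{-2}$ depends only on the variables in $B$. For $k\in D$ and $l\in B$, the second equation of \eqref{eq:diag} for the triples $(i,l,k)$ and $(i,k,l)$ reads
\[
a_{ik}(a_{lk}-b_l)=0,\qquad a_{ik}a_{kl}=0 .
\]
Hence $g=g_B+f^2g_F$, where $F$ carries the variables in $\alpha\cup D$.

For $k\in D$ the function $a_{ik}$ depends only on the point of $N$, by \eqref{eq:diag} and \eqref{eq:LC2}. So the coefficient of $(dx^k)^2$ in $g_F$ is a non-constant function $\ell_k^2$ on $N$ times a function of the variables in $D$. For distinct $k,m\in D$ the triple $(i,k,m)$ gives $a_{km}(a_{ik}-a_{im})=0$. Thus $a_{km}=0$ unless $\ell_k$ and $\ell_m$ are proportional. Grouping proportional functions yields \eqref{eq:warped}.

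\emph{The curvature.} Coordinate submanifolds inherit \eqref{eq:LC} and \eqref{eq:diag}. So the curvature of $h$ is diagonal in all the webs, and by Lemma~\ref{lem:graph} its sectional curvature depends only on the point. By Schur's theorem it is constant if $\dim N\ge3$. If $\dim N=2$ and it is not constant, $N$ is a Koenigs surface.

\emph{The warping functions.} Let $\ell=\ell_s$. Along $N$ the function $V=\ell^{-2}$ is proportional to some $\psi_\beta$. Therefore, in \emph{every} web on $N$ coming from $\Q(M)$, the function $V$ is separable and, by \eqref{eq:diag}, $\log\ell$ is a sum of functions of one variable. It follows that
\[
\nabla_i\nabla_j\ell=\tfrac14\ell^3\LL_{ij}V=0\qquad(i\ne j),
\]
and that all the functions $h(\nabla\log\ell_s,\nabla\log\ell_t)$ are separable.

By \eqref{eq:Schur}, $\nabla^2\ell$ is a multiple of $h$. Hence $|\nabla\log\ell|^2$ is locally a function $W(V)$ of $V$. Now
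\[
0=\LL_{ij}W(V)=W''(V)\,\partial_iV\,\partial_jV ,
\]
so $W''\,dV\otimes dV$ is diagonal in all the webs and must vanish. Thus $|\nabla\ell|^2=c-\kappa\ell^2$ with constants $c,\kappa$, and $\nabla^2\ell=-\kappa\ell h$. By the Ricci identity, planes containing $\nabla\ell$ have curvature $\kappa$. So if $r\ge1$, then $N$ has constant curvature $\kappa$, also in dimension two.

For $s\ne t$ the function $h(\nabla\ell_s,\nabla\ell_t)+\kappa\ell_s\ell_t$ has zero differential. If it were non-zero, $(\ell_s\ell_t)^{-1}$ would be separable. But with $\omega=\log(\ell_s/\ell_t)$ the separability of $\ell_s^{-2}$ and $\ell_t^{-2}$ gives
\[
\LL_{ij}(\ell_s\ell_t)^{-1}=-(\ell_s\ell_t)^{-1}\,\partial_i\omega\,\partial_j\omega .
\]
Then \eqref{eq:Schur} would force $d\omega=0$, which is false. This proves \eqref{eq:linear}.

Finally, along $N$ each $\psi_\beta$ is constant or proportional to some $\ell_s^{-2}$, which identifies $\St_\alpha$.
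\end{proof}

Together with Proposition~\ref{prop:product} this proves part (1) of the Main Theorem.

\subsection{Closed manifolds}

\begin{prop}\label{prop:closed}
If $M$ is closed, with any fundamental group, then the metric $g_F$ in \eqref{eq:warped} has constant curvature.
\end{prop}

\begin{proof}
Let $\Pi$ and $\Pi_s$ be the projectors onto $TF$ and $TF_s$. The tensors $K=f^2\Pi$ and $K_s=f^2\ell_s^2\Pi_s$ are Killing and diagonal. So they belong to our St\"ackel systems and are defined on all of $M$. Put $\rho=\tr K/\dim F$, and let $M_+$ be the component of $\{\rho>0\}$ containing $U$.

The identity $K^2=\rho K$ holds on $M$ by analyticity. The tensor identities which characterise a warped product \cite{Hi} likewise extend to $M_+$. So $M_+$ is locally a warped product with fibres tangent to the image of $K$ and warping function $\sqrt\rho$. A leaf $L$ through $U$ lies in a compact level set of $\rho|_{M_+}$. Hence $(L,g/\rho)$ is complete, and it contains $(F,g_F)$ as an open subset.

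Suppose $r\ge1$. Take a unit speed geodesic of $L$ which starts tangent to $N$ and along which $\ell_s$ is not constant. Then $\ell_s''=-\kappa\ell_s$, and $\ell_s^2$ continues analytically for all time as the bounded function $\tr K_s/(\rho\dim F_s)$. This forces $\kappa>0$, so $\ell_s$ has zeros along the geodesic. Now transport a plane tangent to $F_s$, of curvature $\kappa_s$ for $g_s$, parallel along the geodesic. Its curvature in $L$ is
\[
\kappa+\frac{\kappa_s-c_s}{\ell_s^2},\qquad c_s=|\nabla\ell_s|^2+\kappa\ell_s^2=\mathrm{const}.
\]
This is finite for all time, so $\kappa_s=c_s$. All other coordinate planes of $g_F$ have curvature $\kappa$ by \eqref{eq:linear}. Thus $g_F$ has constant curvature.

It remains to exclude that $F=N$ is a Koenigs surface. The tensors \eqref{eq:T} then give two $\R$-linearly independent holomorphic bivectors $A_1\partial_z^2$ and $A_2\partial_z^2$ on the universal cover $\tilde L$. We claim that the group $\Gamma$ of isometries of $\tilde L$ preserving the tensors \eqref{eq:T} is cocompact. Cover the level set containing $L$ by finitely many small warped product charts. Any two plaques of $L$ in the same chart are related by an isometry which preserves these tensors, again by analytic continuation from $U$. The resulting isometry between lifts of the plaques extends to $\tilde L$ \cite[Cor.~VI.6.4]{KN}. So finitely many lifted plaques cover $\tilde L$ modulo $\Gamma$.

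We now argue as Kolokoltsov \cite{Kol} did for closed surfaces. If $\tilde L$ is conformally the disc, the hyperbolic norm of $A_1\partial_z^2$ is bounded. Then $|A_1|\le C(1-|z|^2)^2$ and $A_1=0$, a contradiction. If $\tilde L$ is conformally $\C$, then $\Gamma$ consists of Euclidean motions, since any other similarity fails to be isometric at its fixed point. So $A_1$, $A_2$ and the conformal factor $\Omega$ are bounded, and the $A_i$ are constant. By \eqref{eq:Darboux} we have $\Omega_{zz}=0$. Thus $\Omega$ is a bounded polynomial and $\tilde L$ is flat, again a contradiction. The sphere is excluded by Kiyohara's theorem.
\end{proof}

\begin{thm}\label{thm:closed}
Let $M$ be closed and simply connected, with $\Q(M)\ne\varnothing$. Then every block of dimension $k_\alpha\ge2$ has constant positive curvature and $r=0$. The group $G=\prod_\alpha\operatorname{Spin}(k_\alpha+1)$ acts on $M$ by isometries, and there is a $G$-equivariant homeomorphism
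\[
\Q(M)\cong\prod_\alpha\St(S^{k_\alpha}).
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:closed}, $\tilde L$ is a complete simply connected space form of dimension at least two. Every Killing field of $g_F$ is a local Killing field of $g$ and extends to $M$. The extension is bounded and tangent to $L$. Euclidean and hyperbolic spaces have unbounded Killing fields, so $\tilde L$ is a sphere.

The flows of these fields permute $\Q(M)$ and therefore preserve the distributions $E_\beta$. The rotations about a point act irreducibly on $TF$. Hence $TF=E_\alpha$, that is, $r=0$. The Killing fields of different blocks commute, and integrate to an action of $G$. Proposition~\ref{prop:product} gives the homeomorphism. It is equivariant because $G$ is connected and the maps $T_\alpha$ intertwine the infinitesimal actions.
\end{proof}

A diagonal St\"ackel system on a sphere is fixed by the coordinate reflections. So $\mathrm{SO}(k+1)$ and $\mathrm O(k+1)$ have the same orbits on $\St(S^k)$, and part (2) of the Main Theorem follows from Theorems~\ref{thm:SV} and~\ref{thm:closed}.

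\section{The Hamilton-Jacobi equation}

The blocks of $\St(M)$ need not have constant curvature. For example, $(1+|x|^2)\,|dx|^2$ is separable in all Cartesian coordinates. In dimension three, however, only the conformal factor can differ from that of a space form.

\begin{thm}\label{thm:HJ}
Every three-dimensional block of $\St(M)$ is conformally flat.
\end{thm}

For the proof we may assume that the block is all of $M$. We suppose that its Cotton tensor $C$, regarded as a trace-free symmetric tensor, is not identically zero. We must show that all separable webs have a common coordinate direction.

\subsection{The Cotton tensor}

We complexify the metric. On the null cone the separated equations of a web depend linearly on two constants $c_0,c_1$. After a linear change of these and a real or imaginary reparametrisation, they read
\begin{equation}\label{eq:null}
p_i^2=c_0+c_1\lambda_i(s_i),\qquad i=1,2,3,
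\end{equation}
in coordinates $s_i$ with momenta $p_i$ (compare \cite{BoKM}). Put $w_i=\lambda_j-\lambda_k$ for $(i,j,k)$ cyclic. The null cone is $\sum w_ip_i^2=0$, so $g$ is conformal to
\begin{equation}\label{eq:model}
\sum_i(\lambda_i-\lambda_j)(\lambda_i-\lambda_k)\,ds_i^2 .
\end{equation}
Define $f_i$ by $(\lambda_i')^2=f_i(\lambda_i)$, with $f_i=0$ if $\lambda_i$ is constant, and let $P(t)=\prod_i(t-\lambda_i)$. By \eqref{eq:R} the metric \eqref{eq:model} has diagonal curvature. Lam\'e's formula for the curvature of the coordinate plane orthogonal to $e_k$ gives
\[
-\frac14\sum_i\operatorname*{Res}_{t=\lambda_i}\frac{(t-\lambda_k)f_i(t)}{P(t)^2}.
\]
So the Schouten tensor is $-\frac14\Phi\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$ plus a multiple of the metric, where
\[
\Phi=\sum_i\operatorname*{Res}_{t=\lambda_i}\frac{f_i(t)}{P(t)^2}.
\]
The tensor $\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$ is a special conformal Killing tensor of \eqref{eq:model}, so its symmetrised curl vanishes. Hence, up to a constant factor,
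\begin{equation}\label{eq:Cotton}
C_{ii}=0,\qquad C_{jk}=w_i\,e_i(\Phi)\quad\text{for distinct }i,j,k.
\end{equation}
As $C$ is conformally covariant, $\tr(CK)=0$ for \emph{every} tensor $K$ of \emph{every} St\"ackel system of $g$.

If some $\lambda_i$ is constant, then $\det C=0$. If none is, we use the $\lambda_i$ as coordinates and put $D_i=\partial/\partial\lambda_i$. Differentiating under the residue gives
\[
(\lambda_i-\lambda_j)D_iD_j\Phi=2(D_i\Phi-D_j\Phi).
\]
So if one $D_i\Phi$ vanishes identically, all do. Since $C\ne0$, we have $\det C\not\equiv0$ in this case. We treat the two cases in turn.

\subsection{The case $\det C\not\equiv0$}

Here the web is unique, by the following linear statement.

\begin{prop}\label{prop:linear}
If no $\lambda_i$ is constant and $C\not\equiv0$, then every conformal Killing tensor $K$ with $\tr(CK)=0$ is diagonal.
\end{prop}

\begin{proof}
On the null cone \eqref{eq:null} write
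\[
K=uc_0+vc_1+\sum_{\text{cyclic}}G_i\,\lambda_j'\lambda_k'\,p_jp_k .
\]
For each choice of the signs of the $p_i$, this is a first integral of the vector field $\xi=\sum w_ip_i\lambda_i'D_i$, with $c_0,c_1$ as parameters. With $\D_i=f_iD_i+\frac12f_i'$, this means that for $\{i,j,k\}=\{1,2,3\}$
\begin{subequations}\label{eq:sys}
\begin{gather}
w_1D_1G_1+w_2D_2G_2+w_3D_3G_3=0,\label{eq:E0}\\
w_iD_iu+w_j\D_jG_k+w_k\D_kG_j=0,\label{eq:E1}\\
w_iD_iv+w_j\bigl(\lambda_j\D_j+\tfrac12f_j\bigr)G_k+w_k\bigl(\lambda_k\D_k+\tfrac12f_k\bigr)G_j=0.\label{eq:E2}
\end{gather}
By \eqref{eq:Cotton} the condition $\tr(CK)=0$ becomes
\begin{equation}\label{eq:E3}
\textstyle\sum_iw_i^2\,(D_i\Phi)\,G_i=0 .
\end{equation}
\end{subequations}
The solutions of \eqref{eq:sys} with $G=0$ form a two-dimensional space. We show that there are no others.

Solutions continue analytically as long as the $w_i$ and $f_i$ are finite and non-zero. They also extend across a singular hypersurface if, for all signs of the $p_i$ and general $c_0,c_1$, a multiple of $\xi$ is holomorphic there and transversal to it. Indeed, a first integral is then single-valued and holomorphic in a flow box. Averaging over the signs and varying $c_0,c_1$ recovers $u$, $v$ and the $G_i\lambda_j'\lambda_k'$.

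\smallskip
\emph{Step 1: $f_1$ and $f_2$ are holomorphic at a common point, with distinct non-zero values.} Use the coordinates $z=\lambda_1-\lambda_2$, $y=\frac12(\lambda_1+\lambda_2)$ and $\lambda_3$. Put $d=y-\lambda_3$, so that $w_1=d-\frac z2$, $w_2=-d-\frac z2$ and $w_3=z$. We work where $df_3\ne0$. On $z=0$ we have $p_2=\pm p_1$ and $\xi(z)=d(p_1\lambda_1'+p_2\lambda_2')\ne0$. So $u,v,G$ are holomorphic at $z=0$.

Suppose $G\ne0$. Let $\nu\ge0$ be the largest integer such that
\[
G_1,\qquad G_2,\qquad z^2D_3G_3,\qquad z^3d^{-2}G_3
\]
are all divisible by $z^\nu$. Let $\gamma_1,\gamma_2,\theta,\eta$ be their coefficients of $z^\nu$, which are not all zero. Note that $\theta=0$ if $\nu<2$ and $\eta=0$ if $\nu<3$. In leading coefficients we evaluate $f_1,f_2$ at $y$, and put $\sigma=f_1+f_2$ and $\delta=f_2-f_1\ne0$.

Since $\Phi=2\delta d^{-2}z^{-3}+O(z^{-2})$, equations \eqref{eq:E3} and \eqref{eq:E0} give
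\begin{equation}\label{eq:lead}
3d(\gamma_1-\gamma_2)=2\eta,\qquad \nu d(\gamma_1+\gamma_2)=-\theta .
\end{equation}
This excludes $\nu=1$. Put $\tilde v=v-yu$. For $i=3$, equations \eqref{eq:E1} and $\eqref{eq:E2}-y\eqref{eq:E1}$ give $D_3u=Xz^{\nu-2}+\dots$ and $D_3\tilde v=Yz^{\nu-1}+\dots$, where
\[
X=-\nu d\,(f_1\gamma_2+f_2\gamma_1),\qquad Y=-\tfrac12(\nu+1)\,d\,(f_1\gamma_2-f_2\gamma_1).
\]
If $\nu=0$, then $Y=0$ and $\gamma_1=\gamma_2$, so all four coefficients vanish. Hence $\nu\ge2$, and by \eqref{eq:lead}
\begin{equation}\label{eq:XY}
2X=\sigma\theta-\tfrac23\nu\,\delta\eta,\qquad Y=(\nu+1)\Bigl(\frac{\sigma\eta}6-\frac{\delta\theta}{4\nu}\Bigr).
\end{equation}
For $i=1,2$ the same two equations read, up to terms $O(z^{\nu+1})$,
\begin{align*}
D_1u&=\Bigl(1+\frac z{w_1}\Bigr)\D_2G_3,& 2D_1\tilde v+u&=\Bigl(1+\frac z{w_1}\Bigr)(f_2-z\D_2)G_3,\\
D_2u&=\Bigl(1+\frac z{w_2}\Bigr)\D_1G_3,& 2D_2\tilde v+u&=\Bigl(1+\frac z{w_2}\Bigr)(f_1+z\D_1)G_3 .
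\end{align*}
Apply $D_3$ and compare the coefficients of $z^{\nu-3}$ on the left and of $z^{\nu-2}$ on the right:
\begin{gather*}
(\nu-2)X=-f_2\bigl((\nu-2)\theta+(\nu-3)\eta\bigr)=-f_1\bigl((\nu-2)\theta-(\nu-3)\eta\bigr),\\
X+2(\nu-1)Y=f_2\bigl((\nu-1)\theta+(\nu-2)\eta\bigr),\\
X-2(\nu-1)Y=f_1\bigl((\nu-1)\theta-(\nu-2)\eta\bigr).
\end{gather*}
Add the two equations in the first line, add the last two lines, and insert \eqref{eq:XY}. The results are
\[
6(\nu-2)\sigma\theta=(2\nu^2-7\nu+9)\,\delta\eta,\qquad 3(\nu-2)\sigma\theta=-(5\nu-6)\,\delta\eta .
\]
Hence $(2\nu^2+3\nu-3)\delta\eta=0$ and $\eta=0$. The difference of the last two lines now gives $4Y=\delta\theta$, and \eqref{eq:XY} yields $\theta=0$. By \eqref{eq:lead} also $\gamma_1=\gamma_2=0$. This contradiction shows that $G=0$.

\smallskip
\emph{Step 2: $f_1,f_2,f_3$ are the same rational function $f$.} If $f$ is a polynomial of degree at most five, then $\Phi$ is constant and $C=0$. Linear changes of $c_0,c_1$ act on the $\lambda_i$ by M\"obius transformations, and the inversion replaces $f(\lambda)$ by $\lambda^5f(1/\lambda)$. So we may assume $f(t)=kt^{-m}+\dots$ with $m\ge1$ and $k\ne0$.

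Let $t=\lambda_3$ tend to $0$, with $\lambda_1,\lambda_2$ general. In the coordinate $\sqrt t$ the field $t^{(m+1)/2}\xi$ is holomorphic and transversal to $t=0$. So $u,v,G$ are power series in $\sqrt t$. If $G_1=G_2=0$, then $G_3=0$ by \eqref{eq:E3}. Otherwise we may assume that $G_1=O(t^b)$ and $G_2=\gamma t^b+\dots$ with $\gamma\ne0$.

Since $\Phi$ has a pole at $t=0$, equation \eqref{eq:E3} gives $G_3=O(t^{b+1})$. The equations with $i=3$ give $u=u_0+O(t^{b+1})$ and $v=v_0+O(t^{b+1})$, with $u_0,v_0$ independent of $t$. For $i=1$, equations \eqref{eq:E1} and $\eqref{eq:E2}-t\eqref{eq:E1}$ become
\begin{align*}
(b-\tfrac m2)\,k\gamma\,t^{b-m-1}+\dots&=-\frac{w_1}{w_3}\,D_1u_0,\\
\tfrac12\,k\gamma\,t^{b-m}+\dots&=-\frac{w_1}{w_3}\,(D_1v_0-tD_1u_0),
\end{align*}
where the dots are terms of higher order. The second equation shows $b\ge m$, and then the first shows $b=m+1$. So $D_1v_0=0$, and the leading coefficients give $(\frac m2+1)k\gamma=-\frac12k\gamma$. This is impossible, so $G=0$.

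\smallskip
\emph{Step 3: reduction to Steps 1 and 2.} In general the $f_i$ are germs at different points and need not extend to a common one. We replace them by other solutions of the algebraic differential equations which they satisfy.

The solutions of \eqref{eq:sys} are the parallel sections of a connection which are annihilated by the linear form \eqref{eq:E3}. All coefficients are polynomials in the $\lambda_i$, the derivatives of the $f_i$ and $1/\prod_iw_if_i$. Let $\mathcal M_N$ be the matrix whose rows are this form, the curvature of the connection, and their covariant derivatives up to order $N$. The dimension $e$ of the solution space is the generic corank of $\mathcal M_N$ whenever $\mathcal M_N$ and $\mathcal M_{N+1}$ have the same generic rank. It is also the corank of $\mathcal M_\infty$ at any non-singular point, so it is upper semicontinuous in holomorphic families.

Fix such an $N$, and $J$ so large that $\mathcal M_{N+1}$ involves only $J$-jets of the $f_i$. Let $V_i\subset\C^{J+2}$ be the Zariski closure of the curve $(\lambda,f_i,f_i',\dots,f_i^{(J)})$. It is irreducible, and the product of the three curves is Zariski dense in $V_1\times V_2\times V_3$. So $\mathcal M_N$ and $\mathcal M_{N+1}$ both have corank $e$ on a dense Zariski open subset of this product.

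At a Zariski dense set of points, $V_i$ has a tangent vector of the form $(1,f',\dots,f^{(J)},*)$. Hence there is an algebraic vector field of this form on a smooth Zariski open subset $V_i^\circ$, on which we may also assume $f\ne0$. Its trajectories are the jet curves of holomorphic functions. In this way each point of $V_1^\circ\times V_2^\circ\times V_3^\circ$ defines three new germs, depending holomorphically on the point. For these germs the solution space of \eqref{eq:sys} has dimension $e$ if the point is general, and therefore at least $e$ in all cases.

Suppose that for some $i\ne j$ there are points of $V_i^\circ$ and $V_j^\circ$ with the same $\lambda$ and different $f$. Then Step 1 applies to the new germs, and $e=2$. Otherwise, since each $V_i^\circ$ dominates the $\lambda$-line, $f$ is one and the same single-valued algebraic function of $\lambda$ on all three. It is then rational, and Step 2 gives $e=2$.
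\end{proof}

\subsection{The case $\det C\equiv0$}

Now every separable web has a constant $\lambda_i$, say $\lambda_3$. Then $\partial/\partial s_3$ is a conformal Killing field, and \eqref{eq:model} is conformal to the product of a line and a surface, on which the web induces a separable web. By \eqref{eq:Cotton}, $C$ is the symmetric product of $e_3$ and a vector orthogonal to it. The two line fields spanned by these factors are determined by $C$. So every separable web contains one of them as the direction of a conformal Killing field.

Suppose neither line field is common to all webs. Then there is a web containing only the first and a web containing only the second. The two conformal Killing fields preserve both line fields, so they commute. Calling them $\partial_a$ and $\partial_b$, we find that $g$ is conformal to
\[
\Omega(s)\,(ds^2+db^2)+da^2\qquad\text{and to}\qquad\Omega^{-1}(dt^2+da^2)+db^2,\qquad dt=\sqrt\Omega\,ds .
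\]
Both surface factors have non-constant curvature, since $C\ne0$. Each has a separable web other than its coordinate web.

Consider the first surface, with $z=s+ib$. By \eqref{eq:Darboux} the harmonic function $\omega=\operatorname{Im}A\ne0$ satisfies $\omega\Omega''+3\omega_s\Omega'+2\omega_{ss}\Omega=0$. Such $\omega$ form a finite-dimensional space. As in \cite{MS}, take an eigenvector $\tau(s)e^{i\mu b}$ of $\partial_b$ in its complexification. Then $\tau''=\mu^2\tau$ and $(\tau\Omega'+2\tau'\Omega)'=0$, so
\[
\Omega=\Theta/\tau^2,\qquad\Theta'=k\tau,\qquad k=\mathrm{const}.
\]
In particular $\Omega$ extends meromorphically to the whole $s$-plane. For the same reason $1/\Omega$ extends meromorphically to the whole $t$-plane.

The curvature is constant whenever $(\Omega^{-1/2})''$ is a constant multiple of $\Omega^{-1/2}$. So $k\ne0$. Then $(\Theta')^2=Q(\Theta)$ for a polynomial $Q$ of degree at most two, and $\Omega=k^2\Theta/Q(\Theta)$. If $Q(0)=0$, we have $1/\Omega=\alpha\Theta+\beta$ and $(\Omega^{-1/2})''=\frac14\alpha k^2\Omega^{-1/2}$, which again gives constant curvature. Hence $Q(0)\ne0$.

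The function $\Theta$ is a non-constant polynomial or a combination of $1$ and $e^{\pm\mu s}$. It is not a pure exponential, because $Q(0)\neq0$. So it has a zero $s_0$, which is a simple zero of $\Omega$. There $t-t_0\sim(s-s_0)^{3/2}$ and $1/\Omega\sim(t-t_0)^{-2/3}$, contradicting meromorphy in $t$. This completes the proof of Theorem~\ref{thm:HJ}.\qed

\subsection{A counterexample in higher dimensions}

\begin{prop}\label{prop:example}
For every $n\ge4$ there is a metric which is not conformally flat and for which $\St(M)$ has a single block.
\end{prop}

\begin{proof}
Take the product of $\R^{n-3}$ with the cone over a two-sphere of radius $\frac12$,
\[
g=dR^2+\tfrac14R^2(d\vartheta^2+\sin^2\vartheta\,d\phi^2)+|dy|^2 .
\]
It is not conformally flat, because the cone does not have constant curvature. The displayed web is separable, and it stays separable if we rotate the spherical coordinates or the $y$'s, or pass to polar coordinates in the $(R,y_1)$-plane. So $\vartheta,\phi$ lie in one block and $R,y$ lie in one block. With $q_1=R\cos\frac\vartheta2$ and $q_2=R\sin\frac\vartheta2$ the Hamiltonian becomes
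\[
p_{q_1}^2+p_{q_2}^2+\bigl(q_1^{-2}+q_2^{-2}\bigr)p_\phi^2+|p_y|^2 .
\]
These are the parabolic coordinates of the Kepler problem. They are separable and join $R$ to $\vartheta$.
\end{proof}

\section{Applications}

\subsection{Koenigs' problem}

\begin{cor}\label{cor:Koenigs}
The Helmholtz equation of a metric separates locally in more than one web if and only if, near a generic point, the metric has the form \eqref{eq:warped}, where
\begin{enumerate}
\item $N$ is a Koenigs surface and $r=0$, or $N$ is a space of constant curvature and dimension at least two, with orthogonal linear functions $\ell_s$;
\item the Helmholtz equations of $g_1,\dots,g_r$ and of $g_B+f^2dt^2$ separate, the latter with $t$ as one of the coordinates.
\end{enumerate}
\end{cor}

By Lemma~\ref{lem:diag}, the metrics in (2) are those listed explicitly in \cite{RM}.

\begin{proof}
Necessity follows from Theorem~\ref{thm:local}, since the metrics in (2) are, up to scale, those of coordinate submanifolds.

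Conversely, combine the webs in (2) with any web of $\St(N)$, respectively $\St(N;\ell)$. The Hamiltonian $H_B+f^{-2}(H_N+\sum_s\ell_s^{-2}H_s)$ separates from the inside out. The Ricci tensor is diagonal, because those of the factors and the Hessians of $f$ and $\ell_s$ are. It remains to see that $\St(N;\ell)$ has more than one point. If no $\ell_s$ is a null linear form, we can use any elliptic coordinates whose confocal quadrics are symmetric under the reflections $\ell_s\mapsto-\ell_s$. Otherwise $N$ is hyperbolic, and in a half-space model the functions are multiples of $1/y$ and $x_s/y$. Then we can use both Cartesian and spherical coordinates.
\end{proof}

For example, let $N\subset S^k$, $r=k+1$ and $\ell_s=x_s$, let $B$ be a point, and let each $g_s$ be a surface metric with exactly one separable web. The eigenspaces of the Ricci tensor are then $TN$ and the $TF_s$. So $N$ is the only block of dimension greater than one, and by Proposition~\ref{prop:sphere} the variety $\Q(M)$ is $\bar M_{0,k+2}(\R)$ itself, without passing to a slice or a quotient.

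For the Hamilton-Jacobi equation we obtain the following trichotomy.

\begin{cor}
Let $M$ be a simply connected three-manifold with $\St(M)\ne\varnothing$. Then the separable web is unique, or all separable webs share a foliation and $\St(M)$ is a projective space, or $M$ is conformally flat.
\end{cor}

\begin{proof}
The largest block has dimension one, two or three. On a two-dimensional block, $\St_\alpha$ is cut out of a projective space by the linear conditions $d(K\,dV)=0$. Now apply Proposition~\ref{prop:product} and Theorem~\ref{thm:HJ}.
\end{proof}

\subsection{Uniqueness on closed manifolds}

\begin{cor}
Let $M$ be closed, of dimension $n\ge2$.
\begin{enumerate}
\item If $M$ has no non-zero local Killing vector fields, then $\Q(M)$ has at most one point. The same holds if $M$ is simply connected and its isometry group has abelian identity component.
\item If $M$ is simply connected, then $\dim\Q(M)/G\le n-1$, with equality only for the round sphere.
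\end{enumerate}
\end{cor}

\begin{proof}
Two different systems produce a block of dimension at least two, so (1) follows from Proposition~\ref{prop:closed} and Theorem~\ref{thm:closed}. In (2) the dimension is $\sum_\alpha(k_\alpha-1)$. This equals $n-1$ only if there is a single block, and then $M$ has constant positive curvature.
\end{proof}

For instance, on an ellipsoid with distinct axes, of any dimension $n\ge2$, Jacobi's elliptic coordinates are the only orthogonal coordinates in which the Helmholtz equation separates, even locally.

\section{Outlook}

For the Helmholtz equation, the description of all orthogonal separation coordinates of an analytic metric is reduced to space forms and Koenigs surfaces. For the Hamilton-Jacobi equation of a non-Einstein metric, the blocks of dimension at least four remain to be classified. Proposition~\ref{prop:example} shows that the answer must include cones over spheres of radius $\frac12$, and we do not know whether these are the only new ingredient. We have also left aside $R$-separation and non-orthogonal coordinates. The latter would bring spaces such as $\C P^n$ into the picture.

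\begin{thebibliography}{99}

\bibitem{AFV} L.~Aguirre, G.~Felder, A.\,P.~Veselov, \emph{Gaudin subalgebras and stable rational curves}, Compos. Math. \textbf{147} (2011), 1463--1478.

\bibitem{Ben} S.~Benenti, \emph{Separability in Riemannian manifolds}, SIGMA \textbf{12} (2016), 013.

\bibitem{BKM} A.\,V.~Bolsinov, A.\,Yu.~Konyaev, V.\,S.~Matveev, \emph{Orthogonal separation of variables for spaces of constant curvature}, arXiv:2212.01605.

\bibitem{BoKM} C.\,P.~Boyer, E.\,G.~Kalnins, W.~Miller, \emph{$R$-separable coordinates for three-dimensional complex Riemannian spaces}, Trans. Amer. Math. Soc. \textbf{242} (1978), 355--376.

\bibitem{BKW} C.\,P.~Boyer, E.\,G.~Kalnins, P.~Winternitz, \emph{Separation of variables for the Hamilton-Jacobi equation on complex projective spaces}, SIAM J. Math. Anal. \textbf{16} (1985), 93--109.

\bibitem{BCEG} T.~Branson, A.~\v Cap, M.~Eastwood, A.\,R.~Gover, \emph{Prolongations of geometric overdetermined systems}, Internat. J. Math. \textbf{17} (2006), 641--664.

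\bibitem{CR} C.\,M.~Chanu, G.~Rastelli, \emph{Block-separation of variables: a form of partial separation for natural Hamiltonians}, SIGMA \textbf{15} (2019), 013.

\bibitem{Eis} L.\,P.~Eisenhart, \emph{Separable systems of St\"ackel}, Ann. of Math. \textbf{35} (1934), 284--305.

\bibitem{Hi} S.~Hiepko, \emph{Eine innere Kennzeichnung der verzerrten Produkte}, Math. Ann. \textbf{241} (1979), 209--215.

\bibitem{Kal} E.\,G.~Kalnins, \emph{Separation of variables for Riemannian spaces of constant curvature}, Longman, 1986.

\bibitem{KM80} E.\,G.~Kalnins, W.~Miller, \emph{Killing tensors and variable separation for Hamilton-Jacobi and Helmholtz equations}, SIAM J. Math. Anal. \textbf{11} (1980), 1011--1026.

\bibitem{KM86} E.\,G.~Kalnins, W.~Miller, \emph{Separation of variables on $n$-dimensional Riemannian manifolds. I}, J. Math. Phys. \textbf{27} (1986), 1721--1736.

\bibitem{Ki} K.~Kiyohara, \emph{Compact Liouville surfaces}, J. Math. Soc. Japan \textbf{43} (1991), 555--591.

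\bibitem{KN} S.~Kobayashi, K.~Nomizu, \emph{Foundations of differential geometry}, vol.~I, Interscience, 1963.

\bibitem{Koe} G.~Koenigs, \emph{Sur les g\'eod\'esiques \`a int\'egrales quadratiques}, Note II in G.~Darboux, \emph{Le\c cons sur la th\'eorie g\'en\'erale des surfaces}, vol.~IV, 1896.

\bibitem{Kol} V.\,N.~Kolokoltsov, \emph{Geodesic flows on two-dimensional manifolds with an additional first integral that is polynomial in the velocities}, Math. USSR Izv. \textbf{21} (1983), 291--306.

\bibitem{KSV} J.~Kress, K.~Sch\"obel, A.~Vollmer, \emph{Algebraic conditions for conformal superintegrability in arbitrary dimension}, arXiv:2006.15696.

\bibitem{Kr} B.~Kruglikov, \emph{Invariant characterization of Liouville metrics and polynomial integrals}, J. Geom. Phys. \textbf{58} (2008), 979--995.

\bibitem{LC} T.~Levi-Civita, \emph{Sulla integrazione della equazione di Hamilton-Jacobi per separazione di variabili}, Math. Ann. \textbf{59} (1904), 383--397.

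\bibitem{MS} V.\,S.~Matveev, V.\,V.~Shevchishin, \emph{Two-dimensional superintegrable metrics with one linear and one cubic integral}, arXiv:1010.4699.

\bibitem{MPW} W.~Miller, S.~Post, P.~Winternitz, \emph{Classical and quantum superintegrability with applications}, J. Phys. A \textbf{46} (2013), 423001.

\bibitem{RM} K.~Rajaratnam, R.\,G.~McLenaghan, \emph{Classification of Hamilton-Jacobi separation in orthogonal coordinates with diagonal curvature}, arXiv:1404.2565.

\bibitem{Rob} H.\,P.~Robertson, \emph{Bemerkung \"uber separierbare Systeme in der Wellenmechanik}, Math. Ann. \textbf{98} (1928), 749--752.

\bibitem{SV} K.~Sch\"obel, A.\,P.~Veselov, \emph{Separation coordinates, moduli spaces and Stasheff polytopes}, Comm. Math. Phys. \textbf{337} (2015), 1255--1274.

\bibitem{Sol} A.\,S.~Solodovnikov, \emph{Projective transformations of Riemannian spaces}, Uspekhi Mat. Nauk \textbf{11} (1956), no.~4, 45--116.

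\bibitem{St} P.~St\"ackel, \emph{\"Uber die Integration der Hamilton-Jacobischen Differentialgleichung mittels Separation der Variabeln}, Habilitationsschrift, Halle, 1891.

\bibitem{Val} G.~Valent, \emph{Koenigs theorem and superintegrable Liouville metrics}, SIGMA \textbf{19} (2023), 048.

\end{thebibliography}

\end{document}
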